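\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=section,name=Theorem]{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\AffCone}{AffCone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Flexible affine cones and level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the criterion of Micha\l ek, Perepechko and S\"u\ss{} for flexibility of affine cones.
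Each flexible chart cuts the cone into level sets that lie in single orbits, and level sets of different charts always meet.
The proof does not need normality and extends to coverings by polar charts.
\end{abstract}

\maketitle

All varieties below are irreducible, and the ground field $\K$ is algebraically closed of characteristic zero.
For an affine variety $X$ we write $X_\reg$ for its regular locus and $\SAut(X)$ for the normal subgroup of $\Aut(X)$ generated by the actions of $\G_a=(\K,+)$.
These actions are the exponentials $\exp(t\delta)$ of the locally nilpotent derivations $\delta$ of $\K[X]$.
We call $X$ \emph{flexible} if $X_\reg$ is a single $\SAut(X)$-orbit.
The next theorem identifies this with the other usual definitions. It plays no part in our proofs.

\begin{theorem}[{\cite[Theorem~0.1]{AFKKZ}}]
For an affine variety $X$ with $\dim X\ge2$, flexibility is equivalent to each of the following properties.
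\begin{enumerate}
\item For all $m>0$ the action of $\SAut(X)$ on $X_\reg$ is $m$-transitive.
\item At each regular point the velocity vectors of $\G_a$-actions span the tangent space.
\end{enumerate}
\end{theorem}

Given a very ample divisor $H$ on a projective variety $Y$, let $\AffCone_HY$ be the affine cone over the embedding defined by $|H|$.
The following criterion is the main theorem of Micha\l ek, Perepechko and S\"u\ss{} \cite[Theorem~1.4]{MPS}, who assume in addition that the charts are normal.
We prove it in Section~\ref{sec:cones}.

\begin{restatable*}{theorem}{flexcrit}\label{thm:main}
Let $H$ be a very ample divisor on a projective variety $Y$.
If $Y$ is a union of flexible affine charts $U_i=Y\setminus\supp D_i$ with $D_i\in|H|$, then $X=\AffCone_HY$ is flexible.
\end{restatable*}

In \cite{MPS} the $\G_a$-actions on the charts are lifted to $X$, which gives an orbit projecting onto $Y_\reg$.
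The difficulty is to show that this orbit is not of codimension one.
For this one blows up the vertex, divides by the finite group of homotheties preserving the orbit, and reads the image of the orbit as a rational section of a negative line bundle.
By normality the section has neither zeros nor poles, which is absurd.
This strategy has a predecessor in \cite[Theorem~5]{Per13}, and it also underlies the later criteria \cite[Theorem~2.4]{Per21} and \cite[Proposition~2.2]{KLS}.
For total coordinate spaces, the analogous step is done in \cite[Proposition~4.1]{CGS} by means of the orbit theory of algebraically generated groups and \cite[Proposition~6]{Sha}.

Our proof replaces this step by a direct observation.
The actions lifted from $U_i$ preserve the linear form $f_i$ that defines $D_i$, and they are transitive on each level set $\{f_i=a\}\subset X_\reg$ with $a\ne0$.
Two level sets $\{f_i=a\}$ and $\{f_j=b\}$ of different charts always meet, because a nonconstant polynomial in one variable has a root.
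So all of them lie in one orbit.
Orbits are treated merely as sets; we need neither their local closedness nor their dimension.

In applications one often wants the criterion for $\QQ$-divisors, as in \cite[Remark~1.5]{MPS}.
An open subset of $Y$ is \emph{$H$-polar} if its complement is the support of a member of $|dH|$ for some $d>0$.
For normal $Y$ this means the support of an effective $\QQ$-divisor $D\sim_\QQ H$.
Section~\ref{sec:polar}, which is not needed for Theorem~\ref{thm:main}, treats such charts by the same method.

\begin{restatable*}{theorem}{polarcrit}\label{thm:polar}
Let $H$ be a very ample divisor on a projective variety $Y$ of positive dimension, and let $U_i$ be flexible $H$-polar charts whose union contains $Y_\reg$.
Then $X=\AffCone_HY$ is flexible if and only if the $U_i$ are not all equal.
The latter condition holds whenever the $U_i$ cover $Y$ or $Y$ is normal.
\end{restatable*}

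Several ingredients are borrowed.
The lifting construction in Lemma~\ref{lem:level} is that of \cite[Lemma~1.3]{MPS}, see also \cite{KPZ}.
Moving a point alternately in the level sets of two functions is the method used for the hypersurfaces $uv=p$ by Kaliman and Zaidenberg \cite{KZ} and by Arzhantsev, Kuyumzhiyan and Zaidenberg \cite[Section~3]{AKZ}.
Lemma~\ref{lem:values} is a familiar observation in that setting.
Our contribution is to notice that this method applies to a cone with a flexible covering, and that it settles the whole problem there.
All the lemmas are proved below.

\section{Flexibility of affine cones}\label{sec:cones}

Let $X\subset\A^{n+1}$ be the affine cone over a variety $Y\subset\PP^n$, with coordinates $x_0,\dots,x_n$ and projection $\pi\colon X\setminus\{0\}\to Y$.
For a form $f$ we denote by $X_f$ and $Y_f$ the open subsets where $f\neq0$.

Being a union of lines through the origin, $X$ lies in its tangent space $T_0X$.
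If the origin is regular, then $X=T_0X$, and translations show that $X$ is flexible.
We therefore assume in this section that the origin is singular.
Then $Y$ is not a point, and $X_\reg=\pi^{-1}(Y_\reg)$ because $\pi$ is a locally trivial $\K^*$-bundle.

\begin{lemma}\label{lem:values}
A nonconstant regular function $h$ on a flexible affine variety $U$ satisfies $h(U_\reg)=\K$.
\end{lemma}
\begin{proof}
If $h$ were constant along all $\G_a$-orbits in $U_\reg$, it would be constant on $U_\reg$ by transitivity, hence on $U$.
So the polynomial $t\mapsto h(t.u)$ is nonconstant for some $\G_a$-action and some $u\in U_\reg$.
It takes every value, and all the points $t.u$ are regular.
\end{proof}

\begin{lemma}\label{lem:level}
Let $f$ be a linear form such that $U=Y_f$ is flexible, and let $a\in\K^*$.
Then the level set $\{x\in X_\reg\mid f(x)=a\}$ lies in one $\SAut(X)$-orbit.
\end{lemma}
\begin{proof}
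The map $(\pi,f)$ identifies $X_f$ with $U\times\K^*$ and the level set with $U_\reg\times\{a\}$.
Take a $\G_a$-action on $U$ and let it act trivially on the factor $\K^*$.
This gives a locally nilpotent derivation $\delta$ of $\K[X]_f$ with $\delta f=0$.
For large $N$ the derivation $f^N\delta$ sends $x_0,\dots,x_n$ into $\K[X]$, so it preserves $\K[X]$.
It is locally nilpotent, since $(f^N\delta)^m=f^{Nm}\delta^m$.
The resulting $\G_a$-action on $X$ is given on $U\times\{a\}$ by
\[
t.(u,a)=\bigl((a^Nt).u,\;a\bigr).
\]
Hence every element of $\SAut(U)$ is induced on $U\times\{a\}$ by an element of $\SAut(X)$, and the claim follows from the flexibility of $U$.
\end{proof}

\flexcrit
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $U_i=Y_{f_i}$ for linear forms $f_i$.
After discarding repetitions, the charts $U_1,U_2,\dots$ are pairwise distinct.
There are at least two of them, as $Y$ is not affine.
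The level sets
\[
L_i(a)=\{x\in X_\reg\mid f_i(x)=a\},\qquad a\in\K^*,
\]
cover $X_\reg$, and each lies in one $\SAut(X)$-orbit by Lemma~\ref{lem:level}.

Let $i\ne j$ and $a,b\in\K^*$.
The regular function $f_j/f_i$ on $U_i$ is nonconstant, because $U_i\neq U_j$.
By Lemma~\ref{lem:values} it takes the value $b/a$ at a regular point $y$.
The point $x\in\pi^{-1}(y)$ with $f_i(x)=a$ then has $f_j(x)=b$. Thus
\[
L_i(a)\cap L_j(b)\ne\emptyset .
\]
So the orbit containing $L_1(1)$ contains every $L_j(b)$ with $j\ne1$.
As it contains $L_2(1)$, it also contains every $L_1(a)$.
Hence it equals $X_\reg$.
\end{proof}

\begin{example}
The conic $x_0x_2=x_1^2$ is covered by the affine lines $Y_{x_0}$ and $Y_{x_2}$.
Their level sets on the cone are the parabolas $\{x_0=a\}$ and $\{x_2=b\}$, which meet at $(a,\pm\sqrt{ab},b)$.
This cone is also one of the hypersurfaces $uv=p$ of \cite{AKZ}.
\end{example}

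\section{Polar coverings}\label{sec:polar}

We keep the notation $X$, $Y$, $\pi$ for the embedding given by $|H|$.
By Serre's vanishing theorem, every member of $|dH|$ with $d$ large is cut out by a form of degree $d$.
Thus the $H$-polar charts are the nonempty sets $Y_f$, where $f$ is a form of positive degree.
Fix such a form $f$ of degree $d$.
The domain $B=\K[X]_f$ is $\ZZ$-graded, with $B_0=\K[Y_f]$.

A level set of $f$ is now a $d$-fold covering of $Y_f$, so lifting an action takes an argument.
The next lemma is an instance of known results on finite extensions, cf.~\cite{Vas} and \cite[Theorem~3.1]{MM}.
We give a direct proof, using the standard degree function of a locally nilpotent derivation.

\begin{lemma}\label{lem:extension}
Every locally nilpotent derivation $\delta$ of $B_0$ extends to a locally nilpotent derivation of $B$ with $\delta f=0$.
\end{lemma}
\begin{proof}
The element $f$ has nonzero degree, so it is transcendental over $B_0$.
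Each $x_i$ is algebraic over $B_0[f]$, since $x_i^d/f\in B_0$.
As the characteristic is zero, $\delta$ extends to a derivation of the field $\K(X)$ with $\delta f=0$.
Put $b_j=\frac{1}{d\cdot f}\frac{\partial f}{\partial x_j}\in B_{-1}$.
Euler's formula gives $\sum_j b_jx_j=1$, and the chain rule gives $\sum_j b_j\,\delta x_j=0$.
Applying $\delta$ to $x_i=\sum_j(x_ib_j)x_j$, where $x_ib_j\in B_0$, we get
\[
\delta x_i=\sum_j\delta(x_ib_j)\,x_j\in B_1 .
\]
So $\delta$ preserves $B$ and its grading.

For nonzero $u\in B_0$ let $\nu(u)\ge0$ be the degree of the polynomial $\exp(t\delta)u\in B_0[t]$.
Then $\nu$ is additive on products, and $\nu(\delta u)=\nu(u)-1$ if $\delta u\ne0$.
Let $g\in B_1$ with $\delta g\ne0$.
The nonzero elements $u=g^d/f$ and $v=(\delta g)^d/f$ of $B_0$ satisfy
\[
(\delta u)^d=d^d\,u^{d-1}v,\qquad\text{whence}\qquad \nu(v)=\nu(u)-d .
\]
Thus replacing $g$ by $\delta g$ lowers the nonnegative integer $\nu(g^d/f)$, and some power of $\delta$ must kill $g$.
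Since $B$ is generated by $B_1$ and $f^{-1}$, the derivation $\delta$ is locally nilpotent on $B$.
\end{proof}

\begin{lemma}\label{lem:move}
Suppose that $Y_f$ is flexible, and let $x\in X_f$ and $y\in Y_f$ be regular points.
Then the $\SAut(X)$-orbit of $x$ contains a point $x'$ with $\pi(x')=y$ and $f(x')=f(x)$.
\end{lemma}
\begin{proof}
Given a $\G_a$-action on $Y_f$, extend its derivation $\delta$ to $B$ by Lemma~\ref{lem:extension}.
As in Lemma~\ref{lem:level}, the derivation $f^N\delta$ with $N$ large defines a $\G_a$-action on $X$.
This action preserves $f$, and $\pi(t.z)=(f(z)^Nt).\pi(z)$ for $z\in X_f$.
Now join $\pi(x)$ to $y$ by a chain of $\G_a$-orbits in $Y_f$, and lift these one after another, starting from $x$.
\end{proof}

\polarcrit
\begin{proof}[Proof of Theorem~\ref{thm:polar}]
The complement of a polar chart is nonempty and of pure codimension one, so it meets $Y_\reg$ when $Y$ is normal.
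This proves the last assertion.
If the origin is a regular point, then $X$ is a linear space and $Y$ is smooth, so both sides of the equivalence hold.
We may therefore assume $X_\reg=\pi^{-1}(Y_\reg)$.

If all charts equal $Y_f$, then the nonconstant function $f$ has no zero on $X_\reg$.
By Lemma~\ref{lem:values}, $X$ is not flexible.

Suppose now that $U_1\ne U_2$, and write $U_1=Y_{f_1}$ and $U_2=Y_{f_2}$.
Passing to powers, we may assume that $f_1$ and $f_2$ have the same degree $d$.
Choose $x\in X_\reg$ with $f_1(x)f_2(x)\ne0$, and let $O$ be its $\SAut(X)$-orbit.
Since $(U_1)_\reg$ meets every $(U_i)_\reg$, Lemma~\ref{lem:move} gives $\pi(O)=Y_\reg$.
It remains to show that $\lambda O=O$ for every $\lambda\in\K^*$.

By Lemma~\ref{lem:values}, the function $f_2/f_1$ takes the value $\lambda f_2(x)/f_1(x)$ at some $y\in(U_1)_\reg$.
This value is nonzero, so $y\in U_2$.
We apply Lemma~\ref{lem:move} twice.
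First move $x$ to a point $x'$ over $y$, keeping the value of $f_1$.
Then move $x'$ back to a point $\mu x$ over $\pi(x)$, keeping the value of $f_2$.
We obtain
\[
\mu^df_2(x)=f_2(x')=\lambda f_2(x),
\]
so $\mu^d=\lambda$.
As $\SAut(X)$ is normal in $\Aut(X)$, the set $\mu O$ is the orbit of $\mu x$, which is $O$.
Hence $\lambda O=\mu^dO=O$.
\end{proof}

\begin{remark}
Both theorems remain true if the cone is defined, as in \cite{KLS}, to be the spectrum of the section ring $R=\bigoplus_{m\ge0}H^0(Y,\CO_Y(mH))$.
Indeed, $R$ is finitely generated and agrees with $\K[X]$ in large degrees.
So $R_f=\K[X]_f$ for every form $f$ of positive degree, and the derivations $f^N\delta$ preserve $R$ for large $N$.
If the vertex of $\Spec R$ is regular, then $R$ is a polynomial ring and $Y$ is smooth.
Otherwise the proofs apply word for word.
\end{remark}

\begin{example}
The exception in Theorem~\ref{thm:polar} does occur.
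The regular locus of the cuspidal cubic $Y=\{x_1^2x_2=x_0^3\}\subset\PP^2$ is the single flexible chart $Y_{x_1}\cong\A^1$.
Hence the cone over $Y$ is not flexible.
\end{example}

\begin{thebibliography}{AFKKZ}

\bibitem[AFKKZ]{AFKKZ}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg.
Flexible varieties and automorphism groups.
\emph{Duke Math. J.} 162 (2013), 767--823.

\bibitem[AKZ]{AKZ}
I.~Arzhantsev, K.~Kuyumzhiyan, and M.~Zaidenberg.
Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity.
\emph{Sb. Math.} 203 (2012), 923--949.

\bibitem[CGS]{CGS}
D.~Chunaev, S.~Gaifullin, and K.~Shakhmatov.
Flexibility of total coordinate spaces.
arXiv:2612.11569.

\bibitem[KLS]{KLS}
I.-K.~Kim, D.-W.~Lee, and M.~Sawahara.
Flexibility of affine cones over blow-ups of weighted projective planes.
arXiv:2609.02500.

\bibitem[KPZ]{KPZ}
T.~Kishimoto, Yu.~Prokhorov, and M.~Zaidenberg.
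Group actions on affine cones.
In \emph{Affine algebraic geometry}, CRM Proc. Lecture Notes 54, Amer. Math. Soc., 2011, 123--163.

\bibitem[KZ]{KZ}
S.~Kaliman and M.~Zaidenberg.
Affine modifications and affine hypersurfaces with a very transitive automorphism group.
\emph{Transform. Groups} 4 (1999), 53--95.

\bibitem[MM]{MM}
K.~Masuda and M.~Miyanishi.
Lifting of the additive group scheme actions.
\emph{Tohoku Math. J.} 61 (2009), 267--286.

\bibitem[MPS]{MPS}
M.~Micha\l ek, A.~Perepechko, and H.~S\"u\ss.
Flexible affine cones and flexible coverings.
\emph{Math. Z.} 290 (2018), 1457--1478.
Statements are numbered here as in arXiv:1612.01144, version of December 2016.

\bibitem[Per13]{Per13}
A.~Perepechko.
Flexibility of affine cones over del Pezzo surfaces of degree 4 and 5.
\emph{Funct. Anal. Appl.} 47 (2013), 284--289; arXiv:1108.5841.

\bibitem[Per21]{Per21}
A.~Perepechko.
Affine cones over cubic surfaces are flexible in codimension one.
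\emph{Forum Math.} 33 (2021), 339--348; arXiv:2006.16417.

\bibitem[Sha]{Sha}
A.~Shafarevich.
Flexibility of affine spherical varieties.
arXiv:2512.07031.

\bibitem[Vas]{Vas}
W.~V.~Vasconcelos.
Derivations of commutative noetherian rings.
\emph{Math. Z.} 112 (1969), 229--233.

\end{thebibliography}

\end{document}
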